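\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Wf}{W_{\mathrm f}}
\newcommand{\fW}{{}^{\mathrm f}W}
\newcommand{\uH}{\underline H}
\newcommand{\uN}{\underline N}
\newcommand{\scE}{\mathscr E}
\newcommand{\scF}{\mathscr F}
\newcommand{\scT}{\mathscr T}
\newcommand{\IW}{\mathrm{IW}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sim}{\mathsf L}
\newcommand{\Til}{\mathsf T}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
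\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Character formulas for disconnected reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Brauer characters of the simple and indecomposable tilting modules of a reductive group in characteristic $p$ on the coset of any diagram automorphism of order prime to $p$. The answer involves the $p$-canonical basis of an affine Hecke algebra with unequal parameters, and holds in all blocks with no lower bound on $p$. For large $p$ we obtain a twisted version of Lusztig's character formula. This reduces the irreducible Brauer characters of any linear algebraic group to these bases and to projective representations of finite groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characters of algebraic groups and the Hecke category}

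Let $\bk$ be an algebraic closure of $\mathbb F_p$. For a connected reductive group over $\bk$, the characters of tilting modules are given by the $p$-canonical basis of the affine Hecke algebra. This was conjectured by Riche--Williamson~\cite{rw}. It was proved above the Coxeter number in~\cite{amrw}, and again by Bezrukavnikov--Riche~\cite{br} through an action of the Hecke category on the principal block. It was proved for all $p$ in~\cite{smith}. The simple characters can then be recovered~\cite{sobaje}.

These results concern only the identity component of an algebraic group. Disconnected groups arise even in the connected theory, for instance as centralizers of nilpotent elements; see~\cite[\S 5.1]{ahr1}. Their simple modules are classified in~\cite{ahr2}. However, the character of such a module on a non-identity component records the action of an outer automorphism on weight spaces, which weight multiplicities do not give. In this paper we compute these character values.

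\subsection{Statement of the results}
\label{ss:results}

The essential case is the following (see Section~\ref{sec:disconnected} for the reduction). Let $G$ be quasi-simple and simply connected, with weight lattice $\bX$, Weyl group $\Wf$ and Coxeter number $h$. Let $\rho$ be the half-sum of the positive roots and $w_0\in\Wf$ the longest element. We fix a pinned automorphism $\sigma$ of $G$ and assume that
\[
\text{the order $m\in\{1,2,3\}$ of $\sigma$ is prime to $p$.}
\]
(Otherwise the coset $G\sigma$ has no semisimple elements.)

For a dominant weight $\lambda\in\bX^\sigma$, the automorphism $\sigma$ acts on the simple module $\Sim(\lambda)$ and on the indecomposable tilting module $\Til(\lambda)$. We normalize it to be trivial in weight $\lambda$. The \emph{twining character} of such a module $M$ is
\[
\ch_\sigma M=\sum_{\mu\in\bX^\sigma}\Br(\sigma\mid M_\mu)\,e^\mu,
\]
where $\Br$ is the Brauer trace.

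Let $(W,S)$ be the affine Weyl group, with length function $\ell$ and $p$-dilated dot action $\bullet$ on $\bX$. The fixed subgroup $W^\sigma$ is a Coxeter group; we denote its own length function by $\ell_\sigma$. The restriction of $\ell$ to $W^\sigma$ defines a Hecke algebra with unequal parameters, as follows.
\begin{center}
\begin{tabular}{c|c|c}
$(G,m)$ & $W^\sigma$ & parameters\\ \hline
$(A_{2n-1},2)$ & $\widetilde C_n$ & $(1,2,\dots,2,1)$\\
$(A_{2n},2)$ & $\widetilde C_n$ & $(1,2,\dots,2,3)$\\
$(D_n,2)$ & $\widetilde B_{n-1}$ & $(1,\dots,1,2)$\\
$(E_6,2)$ & $\widetilde F_4$ & $(1,1,1,2,2)$\\
$(D_4,3)$ & $\widetilde G_2$ & $(1,1,3)$
\end{tabular}
\end{center}
We write $h^\sigma_{y,w}$ for its Kazhdan--Lusztig polynomials. In Section~\ref{sec:hecke} we define its antispherical $p$-Kazhdan--Lusztig polynomials ${}^pn^\sigma_{y,w}\in\Z[v,v^{-1}]$.

By Jantzen~\cite[Satz~9]{jantzen73}, the twining character of the Weyl module $\Delta(\lambda)$ is
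\begin{equation}
\label{eqn:jantzen}
\chi_\sigma(\lambda)=
\frac{\sum_{z\in\Wf^\sigma}(-1)^{\ell_\sigma(z)}e^{z(\lambda+\rho)}}
{\sum_{z\in\Wf^\sigma}(-1)^{\ell_\sigma(z)}e^{z(\rho)}}.
\end{equation}

Let $\fW$ be the set of $w\in W$ minimal in $\Wf w$. If $\xi\in\bX$ is in the closed fundamental alcove, with stabilizer $W_\xi$, let $W^{(\xi)}$ be the set of $w\in\fW$ maximal in $wW_\xi$. Every dominant weight is uniquely of the form $w\bullet\xi$ with $w\in W^{(\xi)}$. By uniqueness, it is $\sigma$-fixed if and only if $w$ and $\xi$ are.

\begin{thm}
\label{thm:tilting}
For $\xi\in\bX^\sigma$ in the closed fundamental alcove and $w\in W^{(\xi)}\cap W^\sigma$,
\[
\ch_\sigma\Til(w\bullet\xi)=\sum_{y\in W^{(\xi)}\cap W^\sigma}{}^pn^\sigma_{y,w}(1)\,\chi_\sigma(y\bullet\xi).
\]
\end{thm}

Next, let $\bX_1$ be the set of restricted weights, and fix $n$ with $p^n>(p-1)(h-1)$. For $\lambda\in\bX_1^\sigma$ and $\gamma\in\bX^\sigma$, let $t_{\gamma,\lambda}$ be the coefficient of $\chi_\sigma((p^n-1)\rho+\gamma)$ in $\ch_\sigma\Til((p^n-1)\rho+\lambda)$, or $0$ if $(p^n-1)\rho+\gamma$ is not dominant. These integers are given by Theorem~\ref{thm:tilting}.

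\begin{thm}
\label{thm:simple}
For every $\gamma\in\bX^\sigma$ we have
\[
e^\gamma\chi_\sigma((p-1)\rho)=\sum_{\lambda\in\bX_1^\sigma}\ \sum_{\eta\in\bX^\sigma}
t_{\gamma-p\eta,\lambda}\;e^{p\eta}\ch_\sigma\Sim((p-1)\rho+w_0\lambda).
\]
These equations form a unitriangular system. With Steinberg's tensor product theorem, they determine the twining characters of all simple modules.
\end{thm}

\begin{thm}
\label{thm:lusztig}
Assume that $p$ exceeds a bound depending only on the root system. Let $\lambda\in\bX_1^\sigma$. Write $\lambda=w\bullet\xi$, where $\xi$ is in the closed fundamental alcove and $\lambda$ is in the upper closure of the alcove of $w$. Then $w\in\fW^\sigma$ and
\[
\ch_\sigma\Sim(\lambda)=\sum_{y\in\fW^\sigma}(-1)^{\ell_\sigma(w)+\ell_\sigma(y)}\,h^\sigma_{w_0y,w_0w}(1)\,\chi_\sigma(y\bullet\xi).
\]
\end{thm}

The precise hypothesis on $p$ is stated in \S\ref{ss:large}. It is the one under which Lusztig's formula for $G$ is derived in~\cite[\S 1]{smith}.

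\subsection{Methods and earlier work}

Lusztig interpreted Kazhdan--Lusztig polynomials with these parameters as traces of $\sigma$ on stalks of intersection complexes~\cite[Chap.~16]{lusztig}; see also~\cite{elias} for Soergel bimodules. Our definition of ${}^pn^\sigma_{y,w}$ applies his idea to parity sheaves. Hong~\cite{hong} proved~\eqref{eqn:jantzen} using the action of $\sigma$ on the affine Grassmannian.

To prove Theorem~\ref{thm:tilting} we follow that action through the Smith--Treumann argument of~\cite{smith}. The isomorphisms provided by that argument are not canonical. We handle this by showing that traces on an indecomposable object depend only on the action on one line (Lemma~\ref{lem:independence}). Theorem~\ref{thm:simple} is a twisted form of Sobaje's method~\cite{sobaje}. Theorem~\ref{thm:lusztig} requires an unequal-parameter version of an inversion formula of Soergel~\cite{soergel}, which is Proposition~\ref{prop:inversion}.

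\begin{rmk}
Wall-crossing functors, as used in~\cite{br}, are less convenient here. In type $A_{2n}$ with $p$ odd, no $\sigma$-fixed weight lies on the affine wall of the fundamental alcove.
\end{rmk}

\begin{rmk}
For $\sigma=\mathrm{id}$ the three theorems are known. This paper extends the character theory to disconnected groups; it does not supersede~\cite{br,smith}. In particular we obtain no new way of computing the ordinary $p$-canonical basis, and we construct no new categorical action.
\end{rmk}

\subsection{Contents}

Sections~\ref{sec:traces} and~\ref{sec:twining} contain generalities on traces and twining characters. Section~\ref{sec:hecke} introduces the $p$-canonical basis for unequal parameters. We treat tilting modules in Section~\ref{sec:tilting}, simple modules in Section~\ref{sec:simple}, and general algebraic groups in Section~\ref{sec:disconnected}.

\section{Twisted traces}
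\label{sec:traces}

\subsection{Brauer traces}

Fix an embedding of groups $\bk^\times\hookrightarrow\mathbb C^\times$, written $a\mapsto[a]$. If $f$ is an automorphism of a finite-dimensional $\bk$-vector space $V$, with eigenvalues $a_i$, we set $\Br(f\mid V)=\sum_i[a_i]$. We write $\Br(V)$ when $f$ is clear. This trace is additive along stable filtrations and multiplicative on tensor products. Passing to the contragredient replaces it by its complex conjugate.

We will often use the following observation.
\begin{itemize}
\item[$(*)$] If $f$ cyclically permutes the summands of $V=V_1\oplus\dots\oplus V_d$, where $d>1$ is prime to $p$, then $\Br(f\mid V)=0$.
\end{itemize}
Indeed, $f$ is conjugate to $\zeta f$ for a primitive $d$-th root of unity $\zeta$.

\subsection{Traces in Krull--Schmidt categories}

Let $\mathcal C$ be a $\bk$-linear Krull--Schmidt category with finite-dimensional morphism spaces, and let $\sigma$ be a linear autoequivalence. A \emph{$\sigma$-structure} on an object $X$ is an isomorphism $\varphi:\sigma X\simto X$. We impose no cocycle condition.

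A \emph{test functor} is a linear functor $\Phi$ from $\mathcal C$ to finite-dimensional vector spaces, together with an isomorphism $\Phi\cong\Phi\circ\sigma$. A $\sigma$-structure $\varphi$ on $X$ then induces an automorphism $\varphi_\Phi$ of $\Phi(X)$.

\begin{lem}
\label{lem:independence}
Let $\varphi,\varphi'$ be $\sigma$-structures on an indecomposable object $X$. Suppose that $\varphi_\Psi=\varphi'_\Psi$ for some test functor $\Psi$ with $\dim\Psi(X)=1$. Then $\varphi_\Phi$ and $\varphi'_\Phi$ have the same characteristic polynomial for every test functor $\Phi$.
\end{lem}

\begin{proof}
The algebra $A=\End(X)$ is local; let $J$ be its radical. Write $\varphi'=a\varphi$. Since $a$ acts trivially on $\Psi(X)$, it belongs to $1+J$. The formula $\theta(b)=\varphi\,\sigma(b)\,\varphi^{-1}$ defines an automorphism of $A$, and $\varphi_\Phi\Phi(b)=\Phi(\theta(b))\varphi_\Phi$. Hence $\varphi_\Phi$ preserves the finite filtration $(J^i\Phi(X))_i$. The element $a$ acts trivially on its subquotients.
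\end{proof}

Suppose now that the orbits of $\sigma$ on isomorphism classes of indecomposable objects have finite cardinality prime to $p$. For each fixed class, choose a representative $X$ and a $\sigma$-structure $\varphi_X$. If $F$ has a $\sigma$-structure $\varphi$, the multiplicity space
\[
M_X(F)=\Hom(X,F)/\rad(X,F)
\]
has the automorphism $f\mapsto\varphi\,\sigma(f)\,\varphi_X^{-1}$.

\begin{lem}
\label{lem:additivity}
For every test functor $\Phi$ we have
\[
\Br(\Phi(F))=\sum_X\Br(M_X(F))\cdot\Br(\Phi(X)),
\]
where $X$ runs over the representatives of the fixed classes.
\end{lem}

\begin{proof}
Replace $\mathcal C$ by the additive hull of the summands of $F$, so that its radical is nilpotent. Let $\Phi^i(Z)\subset\Phi(Z)$ be the sum of the images of the maps $\Phi(f)$ with $f\in\rad^i(-,Z)$. This is a finite filtration of $\Phi$ by test functors, so we may assume that $\Phi$ kills the radical.

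In that case the evaluation map $\bigoplus_X M_X(F)\otimes\Phi(X)\to\Phi(F)$, summed over all indecomposable classes, is an isomorphism; this can be checked for indecomposable $F$. The automorphism $\varphi_\Phi$ sends the summand of $X$ to that of $\sigma X$. On a fixed summand it is the tensor product of the two given automorphisms. The other summands contribute $0$ by $(*)$.
\end{proof}

\section{Twining characters}
\label{sec:twining}

\subsection{Definitions}
\label{ss:definitions}

We return to the setting of \S\ref{ss:results}. Let $T$ be the maximal torus of the pinning and $G_1$ the Frobenius kernel. Our reference for $G$-modules and $G_1T$-modules is~\cite{jantzen}. All modules are finite-dimensional.

A $\sigma$-structure on a module $M$ is a linear automorphism $\varphi$ such that $\varphi(gx)=\sigma(g)\varphi(x)$. For $\mu\in\bX^\sigma$, the functor $M\mapsto M_\mu$ is a test functor. We set
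\[
\ch_\sigma(M,\varphi)=\sum_{\mu\in\bX^\sigma}\Br(\varphi\mid M_\mu)\,e^\mu .
\]
This is additive along stable filtrations, and multiplicative on tensor products by $(*)$. For a $G$-module it is $\Wf^\sigma$-invariant, since the Tits lifts of the elements of $\Wf^\sigma$ are fixed by $\sigma$.

For dominant $\lambda\in\bX^\sigma$, each of $\Sim(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $\Til(\lambda)$ is isomorphic to its twist by $\sigma$. It therefore has a \emph{normalized} $\sigma$-structure, meaning one which is trivial in weight $\lambda$. By Lemma~\ref{lem:independence} the twining character does not depend on the choice of this structure, and we omit it from the notation. The modules $\Delta(\lambda)$ and $\nabla(\lambda)$ are reductions of $\sigma$-stable lattices in characteristic $0$, so both have twining character $\chi_\sigma(\lambda)$.

The same conventions apply to the simple $G_1T$-modules $\widehat\Sim(\mu)$ and to the standard and costandard baby Verma modules $\widehat Z(\mu)$ and $\widehat Z'(\mu)$. As $T$-modules with an action of $\sigma$, the last two depend on $\mu$ only through a shift of weights. For $\mu=(p-1)\rho$ both are the Steinberg module. Hence
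\begin{equation}
\label{eqn:baby}
\ch_\sigma\widehat Z(\mu)=\ch_\sigma\widehat Z'(\mu)=e^{\mu-(p-1)\rho}\chi_\sigma((p-1)\rho).
\end{equation}

\subsection{Multiplicities}

\begin{lem}
\label{lem:standard}
If $M$ is a $G$-module with a Weyl filtration and a $\sigma$-structure $\varphi$, then
\[
\ch_\sigma(M,\varphi)=\sum_{\mu}\Br\bigl(\Hom(M,\nabla(\mu))^*\bigr)\,\ch_\sigma\Delta(\mu),
\]
where $\mu$ runs over the dominant weights in $\bX^\sigma$. The same holds for $G_1T$-modules, with $\widehat Z,\widehat Z'$ in place of $\Delta,\nabla$ and with $\mu$ running over $\bX^\sigma$.
\end{lem}

\begin{proof}
Let $M^j$ be the submodule generated by the weight spaces $M_\mu$ with $\langle\mu,2\rho^\vee\rangle\geq j$. This filtration is $\varphi$-stable. The quotient $M^j/M^{j+1}$ is canonically the direct sum of the modules $\Delta(\mu)\otimes\Hom(M,\nabla(\mu))^*$ with $\langle\mu,2\rho^\vee\rangle=j$. We conclude by $(*)$. The proof for $G_1T$ is identical.
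\end{proof}

\begin{lem}
\label{lem:composition}
Let $\mathcal A$ be a $\sigma$-stable Serre subcategory of $G$-modules or of $G_1T$-modules, and let $M\in\mathcal A$ have a $\sigma$-structure $\varphi$.
\begin{enumerate}
\item $\ch_\sigma(M,\varphi)$ is uniquely a linear combination of the twining characters of the $\sigma$-stable simple objects of $\mathcal A$.
\item Let $L$ be one of these simple objects, and let $P$ be a module with a $\sigma$-structure. Assume that $\Hom(P,-)$ is exact on $\mathcal A$ and kills its simple objects other than $L$, and that $\Hom(P,L)$ is a line on which $\sigma$ acts trivially. Then the coefficient of $\ch_\sigma L$ is $\Br(\Hom(P,M))$.
\end{enumerate}
\end{lem}

\begin{proof}
The radical filtration is $\varphi$-stable, so we may assume that $M$ is semisimple. Then apply Lemma~\ref{lem:additivity} to the weight functors and to $\Hom(P,-)$. Uniqueness follows by considering highest weights.
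\end{proof}

\section{The $p$-canonical basis for unequal parameters}
\label{sec:hecke}

In this section we define the polynomials ${}^pn^\sigma_{y,w}$ and compare them with Kazhdan--Lusztig polynomials.

\subsection{The Hecke algebra and its antispherical module}

Each $\sigma$-orbit $I\subset S$ generates a finite group $W_I$. Let $w_I$ be its longest element, so that $W_I^\sigma=\{e,w_I\}$. The elements $w_I$ are Coxeter generators of $W^\sigma$, and $\ell$ is additive along reduced expressions in them; see~\cite[Chap.~16 and Appendix]{lusztig}. The set $\fW^\sigma=\fW\cap W^\sigma$ consists of the minimal representatives of $\Wf^\sigma\backslash W^\sigma$.

Let $\mathcal H^\sigma$ be the Hecke algebra of $W^\sigma$ over $\Z[v,v^{-1}]$, with standard basis $(H_w)$ and quadratic relations
\[
(H_{w_I}+v^{\ell(w_I)})(H_{w_I}-v^{-\ell(w_I)})=0.
\]
Its Kazhdan--Lusztig basis $\uH^\sigma_w=\sum_y h^\sigma_{y,w}H_y$ is characterized by bar-invariance and the conditions $h^\sigma_{w,w}=1$ and $h^\sigma_{y,w}\in v\Z[v]$ for $y\neq w$. We set $b_I=\uH^\sigma_{w_I}=H_{w_I}+v^{\ell(w_I)}$.

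The antispherical module $\mathcal N^\sigma$ is the right module induced from the character $H_{w_I}\mapsto-v^{\ell(w_I)}$ of the Hecke algebra of $\Wf^\sigma$. It has a standard basis $N_y=N_eH_y$, for $y\in\fW^\sigma$, and
\begin{equation}
\label{eqn:action}
N_yb_I=\begin{cases}
N_{yw_I}+v^{\ell(w_I)}N_y&\text{if $yw_I\in\fW$ and $yw_I>y$;}\\
N_{yw_I}+v^{-\ell(w_I)}N_y&\text{if $yw_I<y$;}\\
0&\text{if $yw_I\notin\fW$.}
\end{cases}
\end{equation}
Its Kazhdan--Lusztig basis $\uN^\sigma_w=N_e\uH^\sigma_w=\sum_y n^\sigma_{y,w}N_y$ is characterized in the same way. Symbols without the superscript $\sigma$ refer to the case $\sigma=\mathrm{id}$.

\subsection{Parity complexes}
\label{ss:parity}

Let $\check G$ be the adjoint group dual to $G$, over an algebraically closed field of positive characteristic different from $p$. We pin it, and write $\sigma$ also for the pinned automorphism which acts as $\sigma$ on its cocharacter lattice $\bX$. We use \'etale sheaves with coefficients in $\bk$, obtained by extension of scalars from sufficiently large finite subfields.

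Let $\Iw$ be the Iwahori subgroup of the loop group attached to the negative Borel subgroup. Let $\Fl$ be the neutral component of the associated affine flag variety. Its torus-fixed points are labelled by $W$, and the $\Iw$-orbit of $w$ is an affine space of dimension $\ell(w)$. We denote by $\scE_w$ the corresponding indecomposable $\Iw$-equivariant parity complex~\cite{jmw}, whose stalk at $w$ is $\bk[\ell(w)]$.

Let $\Iw^+_{\mathrm u}$ be the pro-unipotent radical of the Iwahori subgroup attached to the positive Borel subgroup. The sum of the simple root coordinates is a $\sigma$-invariant additive character of $\Iw^+_{\mathrm u}$, which we use to define Iwahori--Whittaker sheaves. Set $r=\ell(w_0)$. We need the following facts from~\cite[Part~III]{rw} and~\cite{smith}.
\begin{itemize}
\item The $\Iw^+_{\mathrm u}$-orbit of $w$ supports a nonzero Whittaker local system exactly when $w\in\fW$. It then has dimension $\ell(w)+r$, and has an indecomposable parity complex $\scE^\IW_w$ with stalk $\bk[\ell(w)+r]$ at $w$.
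\item On the partial flag variety of type $J\subsetneq S$, the orbit of $wW_J$ supports such a local system exactly when $wW_J\subset\fW$. The pullback to $\Fl$ of its indecomposable parity complex is a shift of $\scE^\IW_w$, where $w$ is taken maximal in the coset.
\item The functor $\mathsf{Av}=\scE^\IW_e\star(-)$ preserves parity complexes, and $\mathsf{Av}(\scE_w)\cong\scE^\IW_w$ for $w\in\fW$.
\end{itemize}

The functor $\sigma_*$ acts on these categories, and the cohomology groups of stalks at points of $W^\sigma$ are test functors. For $w$ fixed by $\sigma$, we give $\scE_w$ and $\scE^\IW_w$ \emph{normalized} $\sigma$-structures, meaning ones which are trivial on the stalk at $w$. These exist by uniqueness of indecomposable parity complexes.

For a parity complex $\scF$ with a $\sigma$-structure, we set
\begin{align*}
[\scF]&=\sum_{y\in W^\sigma}\sum_i\Br\bigl(\mathsf H^{-\ell(y)-i}(\scF_y)\bigr)v^iH_y
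&&\text{in the equivariant case,}\\
[\scF]&=\sum_{y\in\fW^\sigma}\sum_i\Br\bigl(\mathsf H^{-\ell(y)-r-i}(\scF_y)\bigr)v^iN_y
&&\text{in the Whittaker case.}
\end{align*}
A priori the coefficients are complex numbers. We define
\[
{}^p\uH^\sigma_w=[\scE_w],\qquad
{}^p\uN^\sigma_w=[\scE^\IW_w]=\sum_y{}^pn^\sigma_{y,w}N_y .
\]
By Lemma~\ref{lem:independence}, these elements do not depend on the normalized structures.

\subsection{Properties of the basis}

For an orbit $I\subset S$, let $\pi_I$ be the projection from $\Fl$ to the partial flag variety of type $I$. The functor $\Theta_I=\pi_I^*\pi_{I*}[\ell(w_I)]$ preserves parity complexes and commutes with $\sigma_*$.

\begin{lem}
\label{lem:theta}
In both cases we have $[\Theta_I\scF]=[\scF]\,b_I$.
\end{lem}

\begin{proof}
We may assume that $\scF$ is even or odd. Consider a $\sigma$-stable coset $yW_I$ with $y$ minimal. Its $\sigma$-fixed elements are $y$ and $y'=yw_I$. In the Whittaker case, if $y'\notin\fW$ then $\pi_{I*}\scF$ vanishes at this coset, in agreement with~\eqref{eqn:action}.

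In all remaining cases, the fiber of $\pi_I$ is paved by affine cells of dimension $\ell(z)$, for $z\in W_I$. The cohomology sheaves of $\scF$ are constant on each cell. By parity, the cohomology of the fiber has a $\sigma$-stable filtration, by dimension of cells, with associated graded
\[
\bigoplus_{z\in W_I}\mathsf H^\bullet(\scF_{yz})\otimes\mathsf H_c^{2\ell(z)}(\mathbb A^{\ell(z)}).
\]
By $(*)$, only $z=e$ and $z=w_I$ contribute to the trace. An automorphism of an affine space acts trivially on its top compactly supported cohomology.

Let $a,a'$ be the coefficients of $[\scF]$ at $y,y'$. Comparing degrees, we find that those of $[\Theta_I\scF]$ are $v^{\ell(w_I)}a+a'$ and $a+v^{-\ell(w_I)}a'$. These are the coefficients of $[\scF]b_I$.
\end{proof}

\begin{prop}
\label{prop:basis}
The elements ${}^p\uH^\sigma_w$ form a bar-invariant basis of $\mathcal H^\sigma$. For $w\in\fW^\sigma$ we have ${}^p\uN^\sigma_w=N_e\cdot{}^p\uH^\sigma_w$.
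\end{prop}

\begin{proof}
We first prove integrality. The $m$-fold iterate of a normalized structure is an automorphism of $\scE_w$ which is trivial at $w$, so it is unipotent. The eigenvalues on stalks are therefore $m$-th roots of unity, which suffices if $m\leq2$.

If $m=3$, then $G$ has type $D_4$. There is a pinned automorphism $\tau$ with $\tau\sigma\tau^{-1}=\sigma^{-1}$ which fixes $W^\sigma$ pointwise. Transport by $\tau$ gives a normalized $\sigma^{-1}$-structure with the same eigenvalues. Inversion gives one with the inverse eigenvalues. By Lemma~\ref{lem:independence} the traces are real, hence integers. Thus ${}^p\uH^\sigma_w\in\mathcal H^\sigma$, and these elements form a basis by unitriangularity.

Now choose a reduced expression $w=w_{I_1}\cdots w_{I_k}$ in $W^\sigma$, and set $\scF=\Theta_{I_k}\cdots\Theta_{I_1}\scE_e$. Lemmas~\ref{lem:theta} and~\ref{lem:additivity} give
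\begin{equation}
\label{eqn:BS}
b_{I_1}\cdots b_{I_k}=[\scF]={}^p\uH^\sigma_w+\sum_{x<w}\sum_j c_{x,j}\,v^j\,{}^p\uH^\sigma_x,
\end{equation}
where $c_{x,j}=\Br(M_{\scE_x[j]}(\scF))$. These numbers are integers by what precedes.

With its $\sigma$-structure, $\scF$ is the direct image of the shifted constant sheaf on a smooth projective Bott--Samelson variety on which $\sigma$ acts. It is therefore Verdier self-dual, compatibly with $\sigma$. Duality preserves normalized structures, and identifies $M_{\scE_x[-j]}(\scF)$ with the contragredient of $M_{\scE_x[j]}(\scF)$. Hence $c_{x,-j}=c_{x,j}$, and bar-invariance follows from~\eqref{eqn:BS} by induction.

Finally, $\mathsf{Av}$ commutes with the functors $\Theta_I$, so $[\mathsf{Av}\scF]=N_e[\scF]$ by Lemma~\ref{lem:theta}. The stalk functors composed with $\mathsf{Av}$ are test functors. By Lemma~\ref{lem:additivity}, the expansion of $[\mathsf{Av}\scF]$ in the elements $[\mathsf{Av}\scE_x]$ thus has the coefficients of~\eqref{eqn:BS}. By induction, $[\mathsf{Av}\scE_w]=N_e\cdot{}^p\uH^\sigma_w$ for all $w\in W^\sigma$. If $w\in\fW^\sigma$, the coefficient of $N_w$ here is $1$. So the induced structure on $\mathsf{Av}\scE_w\cong\scE^\IW_w$ is normalized.
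\end{proof}

Recall that for a given $w\in\fW$ we have ${}^p\uN_w=\uN_w$ when $p$ is large~\cite{jw}.

\begin{cor}
\label{cor:comparison}
Let $w,x,y\in\fW^\sigma$.
\begin{enumerate}
\item If ${}^p\uN_w=\uN_w$, then ${}^p\uN^\sigma_w=\uN^\sigma_w$.
\item If the coefficient of $v^i$ in $n_{y,w}$ is $0$, resp.~$1$, then its coefficient in $n^\sigma_{y,w}$ is $0$, resp.~$\pm1$.
\item If $\uN^\sigma_x$ occurs in $\uN^\sigma_wb_I$, then $\uN_x$ occurs in $\uN_w\uH_{w_I}$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the hypothesis bounds the degrees of the stalks of $\scE^\IW_w$, so that ${}^pn^\sigma_{y,w}\in v\Z[v]$ for $y\neq w$. Since ${}^p\uN^\sigma_w$ is bar-invariant, it equals $\uN^\sigma_w$.

Statements (2) and (3) do not involve $p$. Choose $p$ so large that ${}^p\uN_z=\uN_z$ for the finitely many $z$ concerned. Then (2) compares a trace with a dimension, and (3) is Lemma~\ref{lem:additivity} for $\Theta_I\scE^\IW_w$.
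\end{proof}

\section{Tilting modules}
\label{sec:tilting}

In this section we prove Theorem~\ref{thm:tilting}. We first express twining multiplicities as traces on stalks on the affine Grassmannian $\Gr$ of $\check G$. We then move these traces to an affine flag variety.

\subsection{The Satake equivalence}

For $\lambda\in\bX$, let $L_\lambda\in\Gr$ be the associated point and $\Gr^\lambda$ its spherical orbit. The geometric Satake equivalence~\cite{mv} identifies spherical perverse sheaves with $G$-modules. The functor $\sigma_*$ is a tensor autoequivalence compatible with total cohomology, and it permutes the weight functors according to $\sigma$. It therefore defines an automorphism $\sigma'$ of $G$ which preserves $T$ and acts as $\sigma$ on $\bX$.

\begin{lem}
The automorphism $\sigma'$ preserves a pinning.
\end{lem}

\begin{proof}
Compare~\cite{hong}. By~\cite[Propositions~3.10 and~13.1]{mv}, the module $\Delta(\rho)$ has a basis of Mirkovi\'c--Vilonen cycles, which is permuted by the geometric action of $\sigma$. Let $u$ and $u_\alpha$ be the unique basis vectors of weights $\rho$ and $\rho-\alpha$, for $\alpha$ a simple root. There is a unique root vector $f_\alpha$ of weight $-\alpha$ with $f_\alpha u=u_\alpha$. Since $\sigma$ fixes $u$ and sends $u_\alpha$ to $u_{\sigma\alpha}$, we get $d\sigma'(f_\alpha)=f_{\sigma\alpha}$.
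\end{proof}

After conjugating the equivalence by an element of $T$, we can thus assume that $\sigma'=\sigma$.

\subsection{The Iwahori--Whittaker model}

Let $\Delta^\IW_\rho$ be the Whittaker perverse sheaf on the $\Iw^+_{\mathrm u}$-orbit of $L_\rho$. By~\cite{bgmrr}, the functor $\Delta^\IW_\rho\star(-)$ is an equivalence from spherical to Iwahori--Whittaker perverse sheaves. It matches the standard and costandard objects labelled by $\lambda$ with those on the orbit of $L_{\lambda+\rho}$. Let $\scT_\lambda$ be the image of $\Til(\lambda)$.

Give $\Delta^\IW_\rho$ the $\sigma$-structure which is trivial at $L_\rho$. The equivalence then commutes with $\sigma_*$.

\begin{prop}
\label{prop:stalks}
Let $\lambda\in\bX^\sigma$ be dominant, and give $\scT_\lambda$ a $\sigma$-structure which is trivial on the stalk at $L_{\lambda+\rho}$. Then
\[
\ch_\sigma\Til(\lambda)=\sum_\mu\Br\bigl(\mathsf H^\bullet((\scT_\lambda)_{L_{\mu+\rho}})\bigr)\,\chi_\sigma(\mu),
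\]
where $\mu$ runs over the dominant weights in $\bX^\sigma$.
\end{prop}

\begin{proof}
We first compare normalizations. Let $\mu\in\bX^\sigma$ be dominant, and let $\scF$ be a spherical perverse sheaf supported on $\overline{\Gr^\mu}$, with a $\sigma$-structure. Its $\mu$-weight space is its compactly supported cohomology on an open affine cell of $\Gr^\mu$ containing $L_\mu$. This space is $\sigma$-equivariantly isomorphic to the stalk at $L_\mu$.

On the other hand, the convolution map from $\overline{\Gr^\rho}\mathbin{\widetilde\times}\overline{\Gr^\mu}$ is an isomorphism over $\Gr^{\mu+\rho}$. This gives a $\sigma$-equivariant isomorphism
\[
(\Delta^\IW_\rho\star\scF)_{L_{\mu+\rho}}\cong(\Delta^\IW_\rho)_{L_\rho}\otimes\scF_{L_\mu}.
\]
So the normalized structures on $\Til(\mu)$ and $\nabla(\mu)$ correspond to the structures which are trivial at $L_{\mu+\rho}$.

By adjunction, $\Hom(\Til(\lambda),\nabla(\mu))^*$ is now $\sigma$-equivariantly the cohomology of the stalk of $\scT_\lambda$ at $L_{\mu+\rho}$, in degree minus the dimension of the orbit. As $\scT_\lambda$ is tilting, this stalk has no other cohomology. We conclude by Lemma~\ref{lem:standard}.
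\end{proof}

\subsection{Smith--Treumann theory}
\label{ss:smith}

Let $\Gm$ act on $\Gr$ by rotating the loop variable $z$, and let $i:Y\hookrightarrow\Gr$ be the fixed locus of the subgroup $\boldsymbol\mu_p$. The Smith category is the quotient of the $\Gm$-equivariant Iwahori--Whittaker derived category of $Y$ by the objects whose stalks are perfect complexes of $\bk[\boldsymbol\mu_p]$-modules. Let $\mathsf Q$ be the quotient functor.

We use the following results of Riche--Williamson; see~\cite[Theorems~1.2 and~1.4 and \S\S4--8]{smith}.
\begin{enumerate}
\item[(a)] The components of $Y$ are indexed by the weights $\xi$ in the closed fundamental alcove. The map $g\mapsto gL_{\xi+\rho}$ identifies the partial flag variety attached to $W_\xi$, formed with the variable $z^p$, with the component $Y_\xi$. The point $yW_\xi$ corresponds to $L_{y\bullet\xi+\rho}$.
\item[(b)] Let $\lambda=w\bullet\xi$ with $w\in W^{(\xi)}$, and let $\scE$ be the indecomposable Whittaker parity complex on $Y_\xi$ attached to $w$. The complex $\scT_\lambda$ is parity. Both it and $\scE$ lift, uniquely up to isomorphism, to indecomposable $\Gm$-equivariant parity complexes.
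\item[(c)] If $\scT_\lambda$ and $\scE$ are shifted so as to be even, then $\mathsf Q(i^*\scT_\lambda)\cong\mathsf Q(\scE)$. The endomorphism algebra of this object is the finite-dimensional local algebra $\End(\Til(\lambda))$.
\end{enumerate}

The action of $\sigma$ on $\Gr$ commutes with $\Gm$ and preserves the Whittaker datum. Hence $\sigma_*$ descends to the Smith category and commutes with $i^*$ and $\mathsf Q$. For $\xi\in\bX^\sigma$, the identification in (a) is $\sigma$-equivariant.

Write $\mathsf H^\bullet_{\Gm}(\mathrm{pt})=\bk[\hbar]$. For $\mu\in\bX^\sigma$, let $\Phi_\mu(\scF)$ be the degree-$0$ part of $\mathsf H^\bullet_{\Gm}(\scF_{L_{\mu+\rho}})[\hbar^{-1}]$.

\begin{lem}
\label{lem:tate}
The functor $\Phi_\mu$ factors through $\mathsf Q$, compatibly with the natural isomorphism $\Phi_\mu\cong\Phi_\mu\circ\sigma_*$. If $\scF$ has a $\sigma$-structure and its stalk at $L_{\mu+\rho}$ is even, then $\sigma$ has the same characteristic polynomial on $\Phi_\mu(\scF)$ and on $\mathsf H^\bullet(\scF_{L_{\mu+\rho}})$.
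\end{lem}

\begin{proof}
Let $K$ be a $\Gm$-equivariant complex on a point. The $\Gm$-bundle $B\boldsymbol\mu_p\to B\Gm$ has Euler class $p\hbar=0$. By the Gysin sequence, $\mathsf H^\bullet_{\Gm}(K)$ therefore embeds in $\mathsf H^\bullet_{\boldsymbol\mu_p}(K)$. If $K$ is perfect over $\bk[\boldsymbol\mu_p]$, the latter is bounded, so $\mathsf H^\bullet_{\Gm}(K)[\hbar^{-1}]=0$. Since $\Phi_\mu$ is cohomological, this proves the first claim.

If $K$ is even, then $\mathsf H^\bullet_{\Gm}(K)$ is even and free over $\bk[\hbar]$, and its quotient by $\hbar$ is $\mathsf H^\bullet(K)$. The subspaces $\hbar^{-j}\mathsf H^{2j}_{\Gm}(K)$ form a functorial filtration of the degree-$0$ part of the localization. Its subquotients are the spaces $\mathsf H^{2j}(K)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tilting}}

Let $\lambda=w\bullet\xi$, and let $\scT_\lambda$ and $\scE$ be the even equivariant complexes of \S\ref{ss:smith}. By uniqueness they admit $\sigma$-structures, which we choose to be trivial at $L_{\lambda+\rho}$.

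Any isomorphism as in (c) gives two $\sigma$-structures on the object $\mathsf Q(\scE)$. By Lemma~\ref{lem:tate}, both act trivially on the line $\Phi_\lambda(\mathsf Q(\scE))$. By Lemma~\ref{lem:independence}, applied in the additive hull of $\mathsf Q(\scE)$, they have the same trace on every $\Phi_\mu(\mathsf Q(\scE))$. Using Lemma~\ref{lem:tate} again we obtain
\[
\Br\bigl(\mathsf H^\bullet((\scT_\lambda)_{L_{\mu+\rho}})\bigr)=\Br\bigl(\mathsf H^\bullet(\scE_{L_{\mu+\rho}})\bigr)
\]
for every dominant $\mu\in\bX^\sigma$.

The right-hand side vanishes unless $\mu=y\bullet\xi$ with $y\in W^{(\xi)}\cap W^\sigma$. The pullback of $\scE$ to $\Fl$ is a shift of $\scE^\IW_w$, with a normalized structure. So for such $\mu$ the right-hand side is ${}^pn^\sigma_{y,w}(1)$. The theorem follows from Proposition~\ref{prop:stalks}.\qed

\section{Simple modules}
\label{sec:simple}

\subsection{Proof of Theorem~\ref{thm:simple}}

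For $\nu\in\bX^\sigma$, give the projective cover $\widehat Q(\nu)$ of $\widehat\Sim(\nu)$ a $\sigma$-structure which is normalized on its head. Set $d_{\mu,\nu}=\Br(\Hom(\widehat Q(\nu),\widehat Z'(\mu)))$. Lemmas~\ref{lem:composition} and~\ref{lem:standard} give
\begin{equation}
\label{eqn:reciprocity}
\ch_\sigma\widehat Z'(\mu)=\sum_\nu d_{\mu,\nu}\ch_\sigma\widehat\Sim(\nu),\qquad
\ch_\sigma\widehat Q(\nu)=\sum_\mu\overline{d_{\mu,\nu}}\,\ch_\sigma\widehat Z(\mu).
\end{equation}
We have $d_{\nu,\nu}=1$, and $d_{\mu,\nu}=0$ unless $\nu\leq\mu$. We also have $d_{\mu,\nu+p\eta}=d_{\mu-p\eta,\nu}$ for $\eta\in\bX^\sigma$.

Let $\lambda\in\bX_1^\sigma$. Set $\nu=(p-1)\rho+w_0\lambda$ and $M=\Til((p^n-1)\rho+\lambda)$, and let $\St_j=\Sim((p^j-1)\rho)$. A theorem of Parshall--Scott~\cite{ps}, with the bound on $n$ from~\cite[\S3]{sobaje}, states that
\[
M\cong\widehat Q(\nu)\otimes\St_{n-1}^{(1)}\quad\text{as $G_1T$-modules.}
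\]
The $G$-module $\Hom_{G_1}(\Sim(\nu),M)$ thus has the character of the simple module $\St_{n-1}^{(1)}$, and so is isomorphic to it. Its $\sigma$-structure is a scalar multiple of the normalized one. Its weight spaces are the multiplicity spaces of the modules $\widehat Q(\nu+p\eta)$ in $M$, up to a common scalar twist of $\sigma$. By Lemma~\ref{lem:additivity} we deduce that
\[
\ch_\sigma M=\varepsilon\,\ch_\sigma\widehat Q(\nu)\cdot\ch_\sigma\St_{n-1}^{(1)}
\]
for some root of unity $\varepsilon$. Since $\St_n=\St_1\otimes\St_{n-1}^{(1)}$, equations~\eqref{eqn:baby} and~\eqref{eqn:reciprocity} turn this into
\[
\ch_\sigma M=\chi_\sigma((p^n-1)\rho)\cdot q,\qquad
q=\varepsilon\sum_\gamma\overline{d_{(p-1)\rho+\gamma,\nu}}\;e^\gamma .
\]

The element $q$ is a quotient of $\Wf^\sigma$-invariant elements, so it is invariant. Its highest term is $e^\lambda$. The coefficient of $e^{w_0\lambda}$ is therefore $1$, which shows that $\varepsilon=1$.

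Each $\gamma$ in the support of $q$ is conjugate to a dominant weight $\leq\lambda$. Hence $|\langle\gamma,\alpha^\vee\rangle|\leq(p-1)(h-1)\leq p^n-1$ for all roots $\alpha$, and $(p^n-1)\rho+\gamma$ is dominant. By~\eqref{eqn:jantzen} and the invariance of $q$,
\[
\ch_\sigma M=\sum_\gamma\overline{d_{(p-1)\rho+\gamma,\nu}}\;\chi_\sigma((p^n-1)\rho+\gamma).
\]
As the numbers $t_{\gamma,\lambda}$ are integers, we get $d_{(p-1)\rho+\gamma,\nu}=t_{\gamma,\lambda}$.

Every element of $\bX^\sigma$ is uniquely $\nu+p\eta$ with $\nu\in\bX_1^\sigma$ and $\eta\in\bX^\sigma$, and $\ch_\sigma\widehat\Sim(\nu+p\eta)=e^{p\eta}\ch_\sigma\Sim(\nu)$. The first equation in~\eqref{eqn:reciprocity} is therefore the desired identity. By unitriangularity it determines the coefficient of $e^\beta$ in $\ch_\sigma\widehat\Sim(\mu)$, by induction on the height of $\mu-\beta$. Finally, Steinberg's decomposition respects normalized structures, and the Frobenius twist acts on twining characters by $e^\beta\mapsto e^{p\beta}$.\qed

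\subsection{An inversion formula}

For $x\in\fW$ and $p\geq h$, write $x\bullet0=\lambda_0+p\lambda_1$ with $\lambda_0\in\bX_1$. Define $\hat x\in\fW$ by
\[
\hat x\bullet0=2(p-1)\rho+w_0\lambda_0+p\lambda_1 .
\]
The map $x\mapsto\hat x$ is independent of $p$ and commutes with $\sigma$. In the undilated, unshifted picture, its image $\Lambda$ consists of the alcoves in the dominant cone translated by $\rho$.

Let $u\in\Lambda$ be the alcove at the tip of this cone, and let $J\subset S$ be the type of the vertex $\rho$. Both are fixed by $\sigma$, and the longest element $w_J$ of $W_J$ has length $r$. The set $\Lambda$ consists of the products $uz$ with $z$ minimal in $W_Jz$, and $\ell(uz)=\ell(u)+\ell(z)$ for such $z$.

We use the following facts on equal parameters; see~\cite[\S\S4--5]{soergel}, in particular Theorem~5.1 there for the first one.
\begin{enumerate}
\item[(i)] We have $n_{x,\hat x}=v^r$. For $y\neq x$, the polynomial $n_{y,\hat x}$ has degree less than $r$, and it vanishes unless $y>x$.
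\item[(ii)] If $w\in\fW$ is maximal in $wW_J$, then $\uN_w$ is supported on $wW_J$.
\item[(iii)] The elements $\uN_w$ with $w\in\Lambda$ span a submodule.
\end{enumerate}

Give $\mathcal N^\sigma$ the bilinear form with $(N_x,N_y)=\delta_{x,y}$. By~\eqref{eqn:action} each $b_I$ is self-adjoint, so $H_z$ is adjoint to $H_{z^{-1}}$. For $w\in\fW^\sigma$ set
\[
\widetilde N_w=\sum_{y\in\fW^\sigma}(-1)^{\ell_\sigma(w)+\ell_\sigma(y)}\,h^\sigma_{w_0y,w_0w}(v^{-1})\,N_y .
\]
This element belongs to $N_w+\sum_y v^{-1}\Z[v^{-1}]N_y$. It is also bar-invariant, as in~\cite[\S3]{soergel}. Indeed, the ring automorphism given by $v\mapsto v^{-1}$ and $H_{w_I}\mapsto-H_{w_I}$ commutes with the bar involution. It induces a bar-compatible semilinear isomorphism from the spherical module $\uH^\sigma_{w_0}\mathcal H^\sigma$ to $\mathcal N^\sigma$, which sends $\uH^\sigma_{w_0w}$ to $\pm\widetilde N_w$.

\begin{prop}
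\label{prop:inversion}
For $x,w\in\fW^\sigma$ we have $(\uN^\sigma_{\hat x},\widetilde N_w)=\pm v^r\delta_{x,w}$.
\end{prop}

\begin{proof}
Call $a\in\mathcal N^\sigma$ \emph{balanced} if $v^{-r}(a,c)$ is bar-invariant for every bar-invariant $c\in\mathcal N^\sigma$. Balanced elements are stable under sums, under bar-invariant scalars and under the operators $b_I$. We claim that $\uN^\sigma_z$ is balanced for all $z\in\Lambda^\sigma$.

First let $z=u$. Set $b_J=\uH^\sigma_{w_J}=\sum_{g\in W_J^\sigma}v^{r-\ell(g)}H_g$, which is self-adjoint. The module $\mathcal N^\sigma b_J$ has as a basis the elements $N_yb_J$, where $y\in W^\sigma$ is minimal in $yW_J$ and $yw_J\in\fW$. For such $y$, the element $\uN^\sigma_{yw_J}$ belongs to $\mathcal N^\sigma b_J$. It is supported on $yW_J$, by (ii) and Corollary~\ref{cor:comparison}(2). So it equals $N_yb_J$, which is therefore bar-invariant.

It follows that if $c$ is bar-invariant, then $cb_J=\sum_y c_yN_yb_J$ with bar-invariant coefficients $c_y$. Then
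\[
(N_yb_J,c)=(N_y,cb_J)=v^rc_y .
\]
Taking $y=uw_J$ proves the claim for $u$.

If $z\in\Lambda^\sigma$ and $z\neq u$, there is an orbit $I$ with $zw_I<z$ and $zw_I\in\Lambda$. The difference $\uN^\sigma_{zw_I}b_I-\uN^\sigma_z$ is a combination of elements $\uN^\sigma_{z'}$ with $z'<z$, with bar-invariant coefficients. These $z'$ lie in $\Lambda$, by (iii) and Corollary~\ref{cor:comparison}(3). The claim follows by induction.

Finally, (i) and Corollary~\ref{cor:comparison}(2) show that
\[
v^{-r}(\uN^\sigma_{\hat x},\widetilde N_w)\in\pm\delta_{x,w}+v^{-1}\Z[v^{-1}].
\]
By the claim this element is bar-invariant, so it equals $\pm\delta_{x,w}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lusztig}}
\label{ss:large}

Let $\alpha_0^\vee$ be the highest coroot, and set
\[
\Omega=\{x\in\fW\mid\langle x\bullet0+\rho,\alpha_0^\vee\rangle<p(h-1)\}.
\]
This is a finite $\sigma$-stable ideal of $\fW$ for the Bruhat order. It does not depend on $p$, and it contains the restricted alcoves. We assume that
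\[
p\geq2h-2\quad\text{and}\quad{}^p\uN_{\hat x}=\uN_{\hat x}\ \text{ for all $x\in\Omega$.}
\]
This excludes finitely many primes.

Let $\mathcal A$ be the Serre subcategory generated by the modules $\Sim(y\bullet0)$ with $y\in\Omega$. It contains the corresponding modules $\nabla(y\bullet0)$. For $x,y\in\Omega$, write $x\bullet0=\lambda_0+p\lambda_1$ and $y\bullet0=\mu_0+p\mu_1$ with $\lambda_0,\mu_0$ restricted. Then $\lambda_1$ and $\mu_1$ lie in the fundamental alcove.

By~\cite[II.E.9]{jantzen}, $\Til(\hat x\bullet0)$ is the tensor product of $\Sim(\lambda_1)^{(1)}$ with a lift of the $G_1$-projective cover of $\Sim(\lambda_0)$. The Hochschild--Serre spectral sequence gives
\[
\Ext^i_G(\Til(\hat x\bullet0),\Sim(y\bullet0))\cong
\begin{cases}\Ext_G^i(\Sim(\lambda_1),\Sim(\mu_1))&\text{if $\lambda_0=\mu_0$,}\\0&\text{otherwise.}\end{cases}
\]
This space is a line if $i=0$ and $x=y$, and is zero otherwise.

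Let $x\in\Omega^\sigma$. By Lemma~\ref{lem:composition}, the trace $\Br(\Hom(\Til(\hat x\bullet0),M))$ for $M\in\mathcal A$ is a linear function of the twining character of $M$. It vanishes on $\Sim(w\bullet0)$ for $w\neq x$. Its value on $\nabla(y\bullet0)$ is $n^\sigma_{y,\hat x}(1)$, by Lemma~\ref{lem:standard}, Theorem~\ref{thm:tilting} and Corollary~\ref{cor:comparison}(1).

For $w\in\Omega^\sigma$, write $\ch_\sigma\Sim(w\bullet0)=\sum_{y\in\Omega^\sigma}c_y\chi_\sigma(y\bullet0)$. We have shown that
\[
c_w=1,\qquad\sum_y c_y\,n^\sigma_{y,\hat x}(1)=0\quad\text{for $x\in\Omega^\sigma\smallsetminus\{w\}$.}
\]
The matrix $(n^\sigma_{y,\hat x}(1))$ is triangular with diagonal entries $\pm1$, so this system has at most one solution. By Proposition~\ref{prop:inversion}, the coefficients of $\widetilde N_w$ at $v=1$ are a solution. This proves the formula for $\xi=0$.

Now let $\lambda=w\bullet\xi$ be as in the theorem. The pair $(w,\xi)$ is unique, so it is fixed by $\sigma$. Let $\nu$ be the dominant $\Wf$-conjugate of $\xi$. By~\cite[II.7.15]{jantzen}, $\Sim(\lambda)$ is the component of $\Sim(\nu)\otimes\Sim(w\bullet0)$ in the linkage class of $\xi$.

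If $\ch_\sigma\Sim(\nu)=\sum_\gamma a_\gamma e^\gamma$, this tensor product has twining character $\sum_{y,\gamma}c_ya_\gamma\chi_\sigma(y\bullet0+\gamma)$. By~\cite[II.7.7]{jantzen}, the only terms in the linkage class of $\xi$ are those with $\gamma=y\bullet\xi-y\bullet0$. Such a weight is $\Wf^\sigma$-conjugate to $\nu$, so $a_\gamma=1$.

The induced structure on $\Sim(\lambda)$ therefore has twining character $\sum_y c_y\chi_\sigma(y\bullet\xi)$. Since $w$ is minimal in $wW_\xi$, the coefficient of $\chi_\sigma(\lambda)$ is $1$, and this structure is normalized.\qed

\begin{rmk}
For $G=\mathrm{SL}_3$, the group $W^\sigma$ is generated by $w_0$ and the affine reflection $s_0$, with parameters $3$ and $1$. For $w=s_0w_0$ we have $w\bullet0=p\rho$, and
\[
h^\sigma_{w_0s_0,w_0w}=v^3,\qquad h^\sigma_{w_0,w_0w}=v^4-v^2 .
\]
So $\widetilde N_w$ corresponds to $\chi_\sigma(p\rho)-\chi_\sigma((p-2)\rho)=e^{p\rho}+e^{-p\rho}$. For $p\geq5$ this is indeed the twining character of the Frobenius twist of the adjoint module. The two terms of $v^4-v^2$ reflect the eigenvalues $1$ and $-1$ of $\sigma$ on the Cartan subalgebra.
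\end{rmk}

\section{Arbitrary linear algebraic groups}
\label{sec:disconnected}

\subsection{Semisimple groups}

Let $G$ now be semisimple and simply connected, with a pinned automorphism $\sigma$ of order prime to $p$. The definitions of \S\ref{ss:definitions} still apply. Simple and indecomposable tilting modules are external tensor products over the quasi-simple factors. So twining characters factor over the $\sigma$-orbits of factors.

For one orbit we can write $G=G_0^d$ and $\sigma(g_1,\dots,g_d)=(\sigma_0(g_d),g_1,\dots,g_{d-1})$. The lattice $\bX^\sigma$ identifies with the lattice of $\sigma_0$-fixed weights of $G_0$. For a simple or indecomposable tilting $G_0$-module $M$ with $\sigma_0$-fixed highest weight, we then have
\[
\ch_\sigma(M^{\boxtimes d})=\ch_{\sigma_0}M .
\]

To see this, replace a normalized structure on $M$ by a suitable power, so that it is diagonalizable. Choose an eigenbasis of a fixed weight space $M_\mu$. The induced operator on $M_\mu^{\otimes d}$ permutes the lines spanned by tensors of basis vectors. By $(*)$ only the tensors $x^{\otimes d}$ contribute, each with the eigenvalue of $x$.

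Theorems~\ref{thm:tilting}--\ref{thm:lusztig} thus give the twining characters for all such $G$.

\subsection{The general case}

Let $H$ be a linear algebraic group over $\bk$. Its unipotent radical acts trivially on simple modules, so we assume that $H^\circ$ is reductive. Every simple $H$-module is induced from the stabilizer of some $H^\circ$-module $\Sim(\lambda)$, and the inducing module is $\Sim(\lambda)$-isotypic~\cite[\S2]{ahr2}. By the usual formula for induced characters, it suffices to treat isotypic modules.

Let $s\in H$ be semisimple. By~\cite[Theorem~7.5]{steinberg}, it normalizes a Borel subgroup of $H^\circ$ and a maximal torus in it. Let $G$ be the simply connected cover of the derived subgroup of $H^\circ$, pinned compatibly with this pair. Conjugation by $s$ acts on $G$ as $\mathrm{Ad}(t)\circ\sigma$, where $t\in T$ and $\sigma$ is pinned. The order of $\sigma$ divides that of $s$, so it is prime to $p$.

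\begin{prop}
Let $V$ be an $H$-module whose restriction to $H^\circ$ is a sum of copies of $M$, where $M$ is $\Sim(\lambda)$ or $\Til(\lambda)$. Regard $M$ as a $G$-module, and write $\ch_\sigma M=\sum_\mu c_\mu e^\mu$. Then
\[
\Br(s\mid V)=\Br(s\mid V_\lambda)\cdot\sum_{\mu\in\bX^\sigma}c_\mu\,[(\mu-\lambda)(t)].
\]
\end{prop}

\begin{proof}
The operator $\varphi=t^{-1}s$ is a $\sigma$-structure on the $G$-module $V$. By Lemma~\ref{lem:additivity}, $\ch_\sigma(V,\varphi)$ is a multiple of $\ch_\sigma M$. Comparing coefficients of $e^\lambda$ shows that the factor is $\Br(\varphi\mid V_\lambda)=[\lambda(t)]^{-1}\Br(s\mid V_\lambda)$. By $(*)$, we also have $\Br(s\mid V)=\sum_{\mu\in\bX^\sigma}[\mu(t)]\Br(\varphi\mid V_\mu)$. The formula follows.
\end{proof}

When $V$ is simple, $V_\lambda$ is the irreducible projective representation of the finite group $H/H^\circ$ which labels $V$ in~\cite{ahr2}. The irreducible Brauer characters of $H$ are therefore determined by Theorems~\ref{thm:tilting} and~\ref{thm:simple}, together with the projective Brauer characters of subgroups of $H/H^\circ$.

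\end{document}
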